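\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Regularity of quantum earthquakes along $\SLE_\kappa$}
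\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two independent Liouville quantum gravity half-planes can be conformally welded after one boundary has been slid a quantum length $s$ along the other. For each $s$ the interface is an $\SLE_\kappa$. We determine the regularity of the welding as a function of $s$ for every $\kappa\in(0,4]$: the optimal Sobolev exponent is $4/(1+\sqrt{1+2\kappa})-1/2$. In particular, the welding is absolutely continuous in $s$ for $\kappa<8/9$ and nowhere of bounded variation for $\kappa>8/9$. For $\SLE_4$, whose uniformizing map has only a logarithmic modulus of continuity, a typical small shift $s$ moves the welding by $s^{1/2+o(1)}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parindent 0pt
\setlength{\parskip}{0.2cm}

\section{Introduction}

\subsection{Overview}

Sheffield \cite{She} showed that $\SLE_\kappa$ with $\kappa<4$ arises when two independent Liouville quantum gravity (LQG) surfaces with parameter $\gamma=\sqrt\kappa$ are glued according to boundary length. Holden and Powell \cite{HP} extended this to $\kappa=4$. That the gluing determines the curve follows from conformal removability, which for $\kappa<4$ is a consequence of \cite{JS,RS}. Kavvadias, Miller, and Schoug \cite{KMS} found that the $\SLE_4$ uniformizing map has modulus of continuity $(\log\delta^{-1})^{-1/3+o(1)}$ and that the Jones--Smirnov criterion fails for it. They later proved removability by other means \cite{KMS2}, improving on a weaker uniqueness theorem in \cite{MMQ}.

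With existence and uniqueness settled, the next question about the welding problem is its stability: how much does the conformal structure change when the gluing is slightly perturbed? Removability gives no rate. If one composes the welding homeomorphism with a smooth or Weil--Petersson map, as in \cite{BJ,FS}, then quasiconformal theory provides the answer. The perturbation which is intrinsic to LQG is of a different kind. One cuts the surface along the curve, slides one side by quantum length $s$, and glues again. This is the analog of a Fenchel--Nielsen twist, and we call it a \emph{quantum earthquake}. It preserves the law of the curve-decorated surface, but it changes the gluing completely at all scales below $s$.

The closest earlier work is by Kupiainen, McAuley, and Saksman \cite{KMcS}. Building on \cite{AJKS}, they weld two independent chaos measures with small parameters for all shifts at once, and they suggest the name earthquake. We are not aware of a previous determination of the regularity in $s$ for any value of $\kappa$. We will find the exact exponent in the whole range $\kappa\in(0,4]$.

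\subsection{Main results}

Fix $\kappa\in(0,4]$ and $\gamma=\sqrt\kappa$. Take two independent quantum wedges of weight $2$, parameterized by the upper half-plane $\h$ and by the lower half-plane. Let $X,Y\colon\R\to\R$ be the parameterizations of their boundaries by quantum length, started at the marked points. We choose coordinates in $\h$ so that $X(0)=0$ and $X(1)=1$. For each $s\in\R$ there are a.s.\ conformal maps $f_s,g_s$ from the two half-planes onto the two sides of a two-sided whole-plane $\SLE_\kappa$ such that
\[ f_s(X(t))=g_s(Y(t+s))\quad\text{for all}\quad t\in\R.\]
They are unique up to a common affine map. As is usual in Teichm\"uller theory, we record the welding through the Schwarzian derivative
\[ \Phi(s)=\CS f_s=\left(\frac{f_s''}{f_s'}\right)'-\frac12\left(\frac{f_s''}{f_s'}\right)^2 .\]
This holomorphic function on $\h$ determines the curve up to M\"obius maps. Fix any closed disk $\CB\subseteq\h$ and let $\|\cdot\|$ be the norm of $L^2(\CB)$. Then $\Phi$ is a bounded, measurable, stationary process with values in $L^2(\CB)$, a.s.\ defined for a.e.\ $s$. Set
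\begin{equation}\label{eq:H}
H=H(\kappa)=\frac{4}{1+\sqrt{1+2\kappa}}-\frac12 .
\end{equation}
This function decreases from $3/2$ to $H(4)=1/2$, and $H(8/9)=1$. Since $H$ can exceed $1$, we state our first result using second differences.

\begin{theorem}\label{thm:increment}
Let $\kappa\in(0,4]$ and let $S$ be uniform on $[0,\epsilon]$, independently of the wedges. Then
\[ \frac{\log\|\Phi(2S)-2\Phi(S)+\Phi(0)\|}{\log\epsilon}\to H(\kappa)\quad\text{in probability as}\quad\epsilon\to0.\]
If $\kappa\geq8/9$, then the same holds for $\|\Phi(S)-\Phi(0)\|$.
\end{theorem}

The upper bound also holds for deterministic shifts; see \eqref{eq:upper}. Our second result gives the a.s.\ regularity of $\Phi$ in terms of the fractional Sobolev spaces $W^{\sigma,p}$.

\begin{theorem}\label{thm:paths}
Let $\kappa\in(0,4]$. Almost surely, for every non-empty bounded open interval $I$,
\[ \Phi\in W^{\sigma,2}(I)\ \text{ for all }\sigma<H(\kappa)\qquad\text{and}\qquad \Phi\notin W^{\sigma,1}(I)\ \text{ for all }\sigma>H(\kappa).\]
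Moreover, after a modification on a Lebesgue null set, the following hold a.s.
\begin{enumerate}[(i)]
\item If $\kappa<4$, then $\Phi$ is locally H\"older continuous of every order less than $H(\kappa)-1/2$.
\item If $\kappa<8/9$, then $\Phi$ is locally absolutely continuous.
\item If $\kappa>8/9$, then $\Phi$ has infinite variation on every interval and is non-differentiable at a.e.\ $s$.
\end{enumerate}
\end{theorem}

Thus the twist flow of LQG has a velocity for $\kappa<8/9$ and has none for $\kappa>8/9$. The rough phase includes pure gravity, for which $H(8/3)=(\sqrt{57}-5)/4$. At $\kappa=4$ the welding is stable at a polynomial rate, with the Brownian exponent, in spite of the logarithmic modulus found in \cite{KMS}. We do not treat the endpoint $\sigma=H$, path continuity at $\kappa=4$, or the existence of the welding at exceptional shifts.

\subsection{Outline and proof strategy}

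Section~\ref{sec:prelim} contains background. In Section~\ref{sec:mixed} we prove a deterministic bound on the joint effect of several local changes to a welding. Section~\ref{sec:main} contains the estimate which produces $H$, and Section~\ref{sec:resample} constructs local changes which preserve the law of a wedge. The theorems are proved in Section~\ref{sec:proofs}. Three auxiliary estimates for $\SLE$ are deferred to Appendix~\ref{app}.

We first explain the exponent. Changing the gluing along an arc of Euclidean diameter $r$ changes $\Phi$ by $O(r^2)$. A shift by $s$ alters the gluing along each of the arcs of quantum length $s$ into which the curve can be divided. If these effects add incoherently, then their sum has size $(\sum r^4)^{1/2}$, and a KPZ computation shows that this is $s^{H+o(1)}$.

For conditionally independent local changes, incoherence follows from the Efron--Stein inequality. This use of Efron--Stein with fourth powers of diameters is due to Duplantier, Miller, and Sheffield \cite{DMS}. An earthquake, however, moves all of the arcs in the same direction, so the inequality does not apply to it. We therefore compare $\Phi$ with its average over small random local slips at a scale $\delta$. The two differ by at most $\delta^{H+o(1)}$. We then show that the average is smooth in $s$ at scale $\delta^{1+o(1)}$, so that the part of $\Phi$ with higher frequencies has size at most $\delta^{H+o(1)}$. The smoothness requires a summable bound on mixed differences of every order. Bounds of a similar type, proved differently, appear in stochastic homogenization \cite{DG}.

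For the lower bound we use the interaction between a local change of $X$ and a local change of $Y$ which face each other before the earthquake. The earthquake separates them and destroys the interaction. A sparse family of such pairs contributes to the increment of $\Phi$ almost like a sum of independent terms, and we conclude by anti-concentration.

\subsection{Notation}

We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$ which does not depend on the scale parameter, and $a\asymp b$ if also $b\lesssim a$. The constants $c,C>0$ may depend on $\kappa$ and change from line to line. An event holds \emph{with overwhelming probability} (w.o.p.) if the probability of its complement decays faster than every power of the scale parameter. We set $Q=2/\gamma+\gamma/2$, $d=1+\kappa/8$, and $\beta=\gamma H$. Formula \eqref{eq:H} is equivalent to
\begin{equation}\label{eq:kpz}
Q\beta+\beta^2/2=4-d,\qquad\beta>0.
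\end{equation}
Since $Q\geq2$, this implies $\beta^2<2<2d$. We write $\Delta_s\Phi(u)=\Phi(u+s)-\Phi(u)$. For a function on a cube $\{0,1\}^J$, we let $\nabla_j$ be the difference in the $j$th coordinate and set $\nabla_E=\prod_{j\in E}\nabla_j$. If $D$ is a disk, then $\lambda D$ is the concentric disk with $\lambda$ times the radius.

\section{Preliminaries}\label{sec:prelim}

\subsection{Liouville quantum gravity}

We refer to \cite{BP,DMS,HP,KMS} for the facts in this subsection. Under a conformal map $\phi$, a field transforms as $h\mapsto h\circ\phi+Q\log|\phi'|$. The quantum length $\nu_h$, on the boundary or along an independent $\SLE_\kappa$-type curve, is locally determined and is preserved by such changes of coordinates. It is non-atomic and charges every arc. Adding a continuous function $g$ to $h$ multiplies it by $e^{\gamma g/2}$.

Let $A_u$ be $Qu$ plus the average of $h$ on the circle or semicircle of radius $e^u$ about $0$. We say that a wedge or cone is \emph{embedded at level $b$} if $A$ first hits $b$ at $u=0$. Then $(A_u)_{u\geq0}$ is a Brownian motion with drift, and $(A_{-u})_{u\geq0}$ is an independent Brownian motion with the opposite drift conditioned to stay below $b$. For a weight-$2$ wedge the variance is $2$ and the drift is $Q-\gamma\geq0$. For a weight-$4$ cone the variance is $1$ and the drift is $2/\gamma$. The lateral part of $h$ is independent of $A$ and is that of a free boundary or whole-plane Gaussian free field (GFF), respectively. In particular, outside the unit disk $h$ is a GFF plus a constant and a multiple of $\log|\cdot|$. Multiplying all lengths by a constant preserves the laws of these surfaces.

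We use the letters $X,Y$ both for the boundary parameterizations and for the parameterized surfaces, considered modulo increasing affine changes of coordinates. The shift $T_sY=Y(\cdot+s)$ preserves the law of a weight-$2$ wedge. This is proved in \cite{She} for $\gamma<2$ and follows from the stationarity of the critical zipper \cite{HP} for $\gamma=2$.

\subsection{Two-sided whole-plane $\SLE_\kappa$}

This is a simple curve $\eta$ from $\infty$ to $\infty$ through $0$ whose law is scale invariant. We will use the following properties.
\begin{enumerate}[(S1)]
\item\label{S1} Each arm from $0$ to $\infty$ is a whole-plane $\SLE_\kappa(2)$, and given one arm the other is a chordal $\SLE_\kappa$ in its complement. After a fixed capacity time, an arm evolves as a radial $\SLE_\kappa(2)$. The angle between its driving and force points is a stationary Markov process whose transition density, after some time $t_0$, is at most a constant times the stationary density \cite[Sections 2 and 4]{Zhan}.
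\item\label{S2} When parameterized by Minkowski content, $\eta$ has stationary increments and is locally H\"older continuous of every order less than $1/d$. The content measure has locally finite $\alpha$-energy for all $\alpha<d$ \cite[Section 1]{Zhan}.
\item\label{S3} The probability that an arm returns to $B(0,1)$ after leaving $B(0,R)$ is $O(R^{-c})$. This is \cite[Theorem 1.3]{FL}, applied to the radial $\SLE_\kappa(2)$ in (S\ref{S1}).
\item\label{S4} A chordal $\SLE_\kappa$ in a domain containing $B(z,R)$ crosses $B(z,R)\setminus B(z,r)$ at least $k$ times with probability at most $C_k(r/R)^{\alpha_k}$, where $\alpha_k\to\infty$. See \cite{KS,Wer} for the disk; the general case follows by Koebe distortion.
\end{enumerate}

\subsection{Conformal welding}

A \emph{welding} of $(X,Y)$ is a pair of conformal maps $f,g$, fixing $\infty$, from the two half-planes onto the two sides of a simple curve $\eta$, with $f(X(t))=g(Y(t))=\eta(t)$. We include in the definition that $\eta$ has locally finite $p$-variation for some $p<2$, which holds for $\SLE_\kappa$ by (S\ref{S2}). The next statement is from \cite{DMS,She} for $\gamma<2$, and from \cite[Theorem 3.1]{KMS} and \cite{HP} for $\gamma=2$.

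\begin{theorem}\label{thm:cone}
An independent two-sided whole-plane $\SLE_\kappa$ cuts a weight-$4$ quantum cone into two independent weight-$2$ wedges. Their boundary lengths agree, and they determine the curve-decorated cone.
\end{theorem}

The following lemma uses the argument of absolute continuity on lines from \cite{MMQ}. With $I=\emptyset$ it gives uniqueness of the welding.

\begin{lemma}\label{lem:transition}
Suppose that $(X,Y)$ and $(\wt X,\wt Y)$ have weldings and agree outside a closed set of times $I$. Then $\wt f\circ f^{-1}$ and $\wt g\circ g^{-1}$ extend to a single conformal map $\phi$ on $\C\setminus\eta(I)$.
\end{lemma}
\begin{proof}
The two maps define a continuous injection on $\C\setminus\eta(I)$. Take a compact subarc of $\eta$ in this set. As both curves have finite $p$-variation with $p<2$, we can divide it into arcs $K_i$ with $\sum\diam(K_i)\diam(\phi(K_i))$ arbitrarily small. Hence, for a.e.\ horizontal or vertical line, the image of its intersection with the subarc has length zero. Also, $\eta$ has zero area and $\phi'$ is locally square integrable. Thus $\phi$ is absolutely continuous on a.e.\ such line, and Weyl's lemma applies.
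\end{proof}

We call $\phi$ the \emph{transition map}. If $\phi(z)=z+c/z+O(z^{-2})$ at $\infty$, we say that $\phi$ is \emph{normalized} and write $c(\phi)=c$. This coefficient is additive under composition. Suppose that a normalized $\phi$ is conformal outside $D=\overline{B(z_0,r)}$. By the area theorem, the set which it omits lies in $2D$, and
\begin{equation}\label{eq:area}
|\phi(z)-z|\leq3r,\qquad|c(\phi)|\leq r^2,\qquad \CS\phi(z)=-\frac{6c(\phi)}{(z-z_0)^4}+O\left(\frac{r^3}{|z-z_0|^5}\right),
\end{equation}
the last estimate being for $z\notin2D$.

Given a base point $w\in\h$, we set $F=(\im w)^2\CS f(w)$. Then $|F|\leq3/2$ by the Kraus--Nehari bound. The \emph{picture from $w$} is the image of the welding under the M\"obius map $\mathsf m$ for which $\mathsf m(f(w'))=\im w/(w'-w)+O(w'-w)$. In this picture the curve lies in $B(0,2)$. Let $\Psi(I)=\Psi(I,w)=\diam\mathsf m(\eta(I))$. With $z=f(w)$ and $\rho=\dist(z,\eta)$, Koebe's theorem gives
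\begin{equation}\label{eq:psi}
\Psi(I,w)\asymp\sup_{x,y\in\eta(I)}\frac{\rho\,|x-y|}{|x-z||y-z|}.
\end{equation}
In particular, $\Psi(I,w')\asymp\Psi(I,w)$ for $w'\in B(w,\im w/2)$. The transition map $\phi$ between two pictures from $w$ is normalized. By \eqref{eq:area} and the chain rule for $\CS$, in the setting of Lemma~\ref{lem:transition} we have
\begin{equation}\label{eq:one}
\wt F-F=-6c(\phi),\qquad|\wt F-F|\leq6\Psi(I)^2 .
\end{equation}

\section{Mixed differences of weldings}\label{sec:mixed}

For a compact set $K$, let $e(K,z)=\min(1,\diam(K)/\dist(z,K))$. The \emph{packing constant} of a finite family of compact intervals $(I_j)$ is
\[ \Gamma=1+\sup_{z\in\C}\sum_je(\eta(I_j),z)^2 .\]
Passing to the picture from $w$ increases $\Gamma$ by at most a universal factor. Indeed, $e(K,z)$ is comparable to $\min(1,\sup_{x,y\in K}|(x-z)/(y-z)-1|)$. A M\"obius map $\mathsf m$ with pole $z'$ divides $(x-z)/(y-z)$ by $(x-z')/(y-z')$, so $e(\mathsf mK,\mathsf mz)\lesssim e(K,z)+e(K,z')$.

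\begin{proposition}\label{prop:mixed}
Let $(I_j)_{j\in J}$ be finitely many compact intervals. Suppose that each $\omega\in\{0,1\}^J$ is assigned a pair $(X_\omega,Y_\omega)$ which has a welding, and that changing $\omega_j$ alters the pair only on $I_j$. Fix $m\geq1$, and suppose that the packing constant is at most $\Gamma$ for every $\omega$ with at most $m$ non-zero entries. Then
\[ \sum_{E\subseteq J,\ |E|=m}|\nabla_EF(0)|\leq C_m\Gamma^m,\]
where $C_m$ depends only on $m$.
\end{proposition}

\begin{proof}
We work in the pictures from $w$ and write $K_j$ for the arc which corresponds to $I_j$. A \emph{face} of the cube is obtained by fixing all coordinates outside a non-empty set of \emph{free} ones. The transition maps identify the pictures of its vertices away from the free arcs. A \emph{system} for the face is a finite family of disjoint bounded annuli which avoid the free arcs and each of which surrounds at least one free arc. We use the convention that $\{1<|z|<e^L\}$ has modulus $L$.

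\emph{Step 1. Decay in the total modulus.} Suppose that a face with free set $E'$ has a system with moduli $L_1,\dots,L_n$ which lies in $B(0,\lambda)$, $\lambda\geq1$, in each of its pictures. We claim that
\begin{equation}\label{eq:face}
|\nabla_{E'}F|\lesssim2^{|E'|}\lambda^2e^{-2(L_1+\dots+L_n)} .
\end{equation}
Let $x+iy$, with $0<x<L_k$, be the logarithmic coordinate on the $k$th annulus. Given $\zeta_1,\dots,\zeta_n$ with positive real parts, replace this coordinate by $\zeta_kx+iy$. The modulus becomes $L_k\re\zeta_k$, and the Beltrami coefficient is holomorphic in $\zeta$. Let $\phi_{\omega,\zeta}$ be the normalized solution of the Beltrami equation in the picture of $\omega$, and set $c_\omega(\zeta)=c(\phi_{\omega,\zeta})-F(\omega)/6$. By the Ahlfors--Bers theorem \cite{AIM} and \eqref{eq:area}, the function $G(\zeta)=\nabla_{E'}c_\omega(\zeta)$ is holomorphic and bounded by $M=2^{|E'|+1}\lambda^2$. Its value at $(1,\dots,1)$ is $-\nabla_{E'}F/6$.

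Suppose that the $k$th annulus surrounds the free arc $K_j$. Then $\nabla_jc_\omega(\zeta)$ is the coefficient of a normalized map which is conformal off $\phi_{\omega,\zeta}(K_j)$. This set is surrounded by an annulus in $B(0,2\lambda)$ of modulus $L_k\re\zeta_k$, so its diameter is $O(\lambda e^{-L_k\re\zeta_k})$. Hence $e^{2L_k\zeta_k}G$ is bounded, for each $k$. The maximum principle in the half-plane of $\zeta_1$ now gives $|e^{2L_1\zeta_1}G|\leq M$. Applying it in the remaining variables in turn gives $|e^{2\sum L_k\zeta_k}G|\leq M$, which proves \eqref{eq:face}.

\emph{Step 2. Construction of systems.} We prove the following by induction on $m$, with constants $1=\lambda_0\leq\lambda_1\leq\cdots$. Fix a vertex $\omega$ and a closed disk $D$ in its picture, and assume that $\Gamma$ bounds the packing constants within $m$ steps of $\omega$. Consider the sets $E$ of $m$ indices with $\omega_j=0$ and $K_j\subseteq D$ for all $j\in E$. Then there are weights $W(E;\omega,D)$ such that:
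\begin{enumerate}[(a)]
\item $\sum_EW(E;\omega,D)\leq C_m\Gamma^m$;
\item the cube $\omega+\{0,1\}^E$ can be partitioned into faces, each having a system which lies in $\lambda_mD$ and whose total modulus $L$ satisfies $e^{-2L}\leq C_mW(E;\omega,D)$.
\end{enumerate}
This suffices. Indeed, $\nabla_EF(0)$ is a signed sum of the mixed differences over the faces, so we can take $D=\overline{B(0,2)}$ and apply \eqref{eq:face}.

Let $R$ be the radius of $D$ and put $\Lambda=2\lambda_{m-1}+4$. Fix a point on each arc. Initially each $j\in E$ forms a group with leader $j$, whose disk is centered at the point of $K_j$ and has radius $\diam K_j$. Whenever two centers are closer than $10\Lambda$ times the larger radius, we merge the two groups. The new group keeps the leader and center of the larger disk, whose radius is multiplied by $10\Lambda+1$. This ends with groups $E_b$, leaders $i_b$, and disks $D_b=\overline{B(z_b,R_b)}$ containing the arcs of $E_b$, such that
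\[ R_b\leq C_m\diam K_{i_b},\qquad|z_b-z_{b'}|\geq10\Lambda\max(R_b,R_{b'})\quad(b\neq b').\]
Order the groups so that $R_1\geq R_2\geq\cdots$. Set $d_1=R$ and $d_b=\min_{b'<b}|z_b-z_{b'}|$ for $b>1$.

To obtain the \emph{outer annuli} of group $b$, start from $\{\Lambda R_b<|z-z_b|<d_b/10\}$ and remove all circles about $z_b$ whose radius is within a factor $2$ of $|z_b-z_{b'}|$ for some $b'>b$. Their total modulus is at least $\log(d_b/R_b)-C_m$. For $b'>b$, the disk $\Lambda D_{b'}$ and the outer annuli of $b'$ lie within distance $|z_b-z_{b'}|/10$ of $z_{b'}$. Thus all of the outer annuli and all of the disks $\Lambda D_b$ are disjoint.

If $E_b=\{i_b\}$, we leave this coordinate free and set $W_b=1$. Otherwise we fix it, in each of the two possible ways, obtaining vertices $\omega^0,\omega^1$. In their pictures the other arcs of $E_b$ lie in $2D_b$. The induction hypothesis provides faces for the coordinates in $E_b\setminus\{i_b\}$, with \emph{inner annuli} in $2\lambda_{m-1}D_b$. Set
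\[ W_b=\sum_{\sigma=0,1}W(E_b\setminus\{i_b\};\omega^\sigma,2D_b).\]
By \eqref{eq:area}, the inner annuli are enclosed by the image of the circle $\partial(\Lambda D_b)$. They are therefore carried conformally to the pictures in which coordinates of other groups are changed, and they are disjoint from all of the other annuli.

We take as faces the products of the faces of the groups, with all outer and inner annuli, and put $W(E;\omega,D)=\prod_b(R_b/d_b)^2W_b$. Then (b) holds for a large enough $\lambda_m$. For (a), fix the number and sizes of the groups and the ratios $R_b/\diam K_{i_b}$. There are boundedly many choices. Given the leaders, the sum of $W_b$ over the other members of $E_b$ is $O(\Gamma^{|E_b|-1})$ by induction. Next, $(R_b/d_b)^2\lesssim\sum_{b'<b}e(K_{i_b},z_{b'})^2$ for $b>1$, and $R_1/d_1\lesssim e(K_{i_1},z)$ with $z$ the center of $D$. Summing over the leaders in reverse order thus costs a factor $O(\Gamma)$ for each of them.
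\end{proof}

\section{Main estimates}\label{sec:main}

Let $h^X$ be the field of the wedge $X$. For $w\in\h$, let $N(w)$ be $Q\log\im w$ plus the average of $h^X$ on $\partial B(w,\im w/100)$. This quantity is invariant under affine changes of coordinates. For $M\geq1$ define
\[ \CA_M(w)=\big\{N\geq-M\text{ on }B(w,\im w/2)\ \text{ and }\ [\re w-\im w,\re w+\im w]\subseteq X([-M,M])\big\}.\]
This event does not involve $Y$. The probability that it holds for all $w$ in a given compact subset of $\h$ tends to $1$ as $M\to\infty$.

\begin{proposition}\label{prop:fourth}
Fix $M$ and $C$. Uniformly over all, possibly random, base points $w$, with $\CA=\CA_M(w)$,
\begin{align}
\E\left[\one_\CA\int_{|t|\leq\ell^{-C}}\Psi([t-\ell,t+\ell])^4\,dt\right]&\leq\ell^{1+2H+o(1)}\quad\text{as}\quad\ell\to0,\label{eq:fourth}\\
\E\big[\one_\CA\Psi(\R\setminus(-T,T))\big]&\lesssim T^{-c}\quad\text{as}\quad T\to\infty.\label{eq:far}
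\end{align}
\end{proposition}

\begin{proof}
We begin with \eqref{eq:far}. On $\CA$, the arc $\eta([-M,M])$ has harmonic measure at least $1/2$ from $z=f(w)$. The Beurling estimate gives $\rho\leq|z-\eta(0)|\lesssim\diam\eta([-M,M])$. Now apply Lemma~\ref{lem:crude} and \eqref{eq:psi}.

\emph{Step 1. Mass transport.} Fix $a>0$, and let $b=(2/\gamma)\log\ell^{1-a}$ and $R=\ell^{-a}$. Let $G_t$ be the event that $\eta([t-\ell,t+\ell])\subseteq B(0,R)$ when the cone is rooted at $\eta(t)$ and embedded at level $b$. By stationarity, scaling, and Lemma~\ref{lem:size}, $G_t$ holds w.o.p. Since $\Psi$ is bounded, we may insert $\one_{G_t}$ in \eqref{eq:fourth}.

Let $dA$ denote hyperbolic area on $\h$ and put $\tau(w')=X^{-1}(\re w')$. Averaging over $w'\in B(w,\im w/2)$, we bound the resulting expectation by a constant times
\[ \E\int_\R\int_\h\one_{\{|\tau(w')|\leq M,\ N(w')\geq-M\}}\one_{G_t}\Psi([t-\ell,t+\ell],w')^4\,dA(w')\,dt .\]
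The law of $(X,Y)$ is invariant under a common shift. So this equals
\begin{equation}\label{eq:transported}
2M\,\E\left[\one_{G_0}\int_\h\one_{\{N(w')\geq-M\}}\Psi([-\ell,\ell],w')^4\,dA(w')\right].
\end{equation}

\emph{Step 2. Computation in the cone.} Embed the cone at level $b$, so that $\eta$ is independent of $h$. Write $z=f(w')$, $\rho=\dist(z,\eta)\leq|z|$, and $u=\log|z|$. Then $dA\asymp\rho^{-2}d^2z$. By Koebe distortion, $N(w')$ is $Q\log\rho+O(1)$ plus an average of $h$ over a nearly round loop of size comparable to $\rho$ in $B(z,\rho/2)$. Splitting $h$ into its radial and lateral parts gives
\[ N(w')\leq b+A_u^*+Q\log(\rho/|z|)+Z+O(1),\qquad A_u^*=\sup_{|v-u|\leq1}(A_v-b).\]
Here, given $\eta$, the variable $Z$ is a centered Gaussian, independent of $A$, with variance at most $\log(|z|/\rho)+O(1)$. Hence for $\lambda>0$,
\begin{equation}\label{eq:chernoff}
\p[N(w')\geq-M\mid\eta]\lesssim e^{\lambda b}\,\E[e^{\lambda A_u^*}]\,(\rho/|z|)^{\lambda Q-\lambda^2/2}.
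\end{equation}
We have $\E[e^{\lambda A_u^*}]\lesssim|z|^{2\lambda/\gamma+\lambda^2/2}$ for $|z|\geq1$ and $\E[e^{\lambda A_u^*}]\lesssim|z|^c$ for $|z|\leq1$.

Let $\lambda_*=\beta+\gamma/2$. By \eqref{eq:kpz}, it is the positive solution of $2\lambda/\gamma+\lambda^2/2=4$. Since $\gamma\leq2$, we have $\lambda_*\leq2$.

For $|z|\leq2R$ we use $\Psi\lesssim1$ and \eqref{eq:chernoff} with $\lambda=2$. The exponent of $\rho/|z|$ is then $2Q-2\geq2$, so this region contributes to \eqref{eq:transported} at most a constant times
\[ e^{2b}\int_{|z|\leq2R}\E[e^{2A_u^*}]\,|z|^{-2}d^2z\lesssim R^{4/\gamma+2}e^{2b}.\]
For $|z|>2R$ we have $\Psi\lesssim R\rho/|z|^2$ on $G_0$. Taking any $\lambda<\lambda_*$, the contribution is at most a constant times
\[ R^4e^{\lambda b}\int_{|z|>1}|z|^{-6+2\lambda/\gamma+\lambda^2/2}d^2z\lesssim R^4e^{\lambda b}.\]
Finally, $e^{\lambda_*b}=\ell^{(1-a)(1+2H)}$. Letting $\lambda\uparrow\lambda_*$ and $a\downarrow0$ proves \eqref{eq:fourth}.
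\end{proof}

A \emph{$(\delta,a)$-family} is a collection of intervals of length at most $\delta^{1-a}$ such that each interval of length $\delta^{1-a}$ meets at most $\delta^{-2a}$ of them.

\begin{corollary}\label{cor:family}
Fix $M$, $C$, and $a\in(0,1/2)$. As $\delta\to0$, every, possibly random, $(\delta,a)$-family $(I_j)$ in $[-\delta^{-C},\delta^{-C}]$ satisfies
\[ \E\Big[\one_\CA\sum_j\Psi(I_j)^4\Big]\lesssim\delta^{2H-6a},\qquad\text{and}\qquad\Gamma\leq\delta^{-3a}\ \text{ w.o.p.}\]
\end{corollary}
\begin{proof}
Let $\ell=\delta^{1-a}$. Each $I_j$ lies in $[t-2\ell,t+2\ell]$ for a set of $t$ of measure at least $\ell$, and each $t$ serves $O(\delta^{-2a})$ indices. As $2H<3$, the first bound follows from \eqref{eq:fourth}. Each $I_j$ also lies in an interval $[i\ell,(i+2)\ell]$ with $i$ an integer, so the second follows from Lemma~\ref{lem:packing} and scaling.
\end{proof}

\section{Resampling the boundary length}\label{sec:resample}

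\subsection{Marks and bumps}

We will change boundary lengths by resampling the components of the field along bump functions, a device also used in \cite[Section 5]{KMS}. Some additional randomness lets us do this without reference to the marked point or the embedding.

Let $\chi$ be the probability density on $(1,2)$ proportional to $\exp(-1/((x-1)(2-x)))$. A weight-$2$ wedge is \emph{decorated at scale $\delta$} by the following independent data.
\begin{itemize}
\item A stationary renewal process of \emph{marks} in quantum length, whose spacings divided by $\delta$ have density $\chi$. The intervals between consecutive marks are the \emph{gaps}.
\item A fair bit for each gap.
\item A random dyadic grid on the Euclidean boundary with affine invariant law. (Dilate the usual grid by $2^U$, with $U$ uniform on $[0,1]$, and translate it uniformly at every generation.)
\end{itemize}
The law of the decorated wedge is invariant under $T_s$. Under the Palm measure, where there is a mark at time $0$, the surface is still a weight-$2$ wedge.

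Fix a smooth function $\psi$ with $0\leq\psi\leq1$ which equals $1$ on $[-1,1]$ and is supported in $B(0,1.001)$. The \emph{bump} of an interval is the image of $\psi$ under the increasing affine map which takes $[-1,1]$ to that interval. All bumps have the same Dirichlet norm $\|\psi\|_{\mathrm D}$ in the half-plane.

Suppose that a locally finite family of intervals with endpoints in the grid is selected, by an affine covariant rule, from the grid, the bits, and the \emph{Euclidean} positions of the marks. Suppose also that their bumps $\psi_i$ have disjoint supports which avoid the marked point. Let $\xi_i=(h,\psi_i)_{\mathrm D}/\|\psi\|_{\mathrm D}^2$. Let $\CG$ be generated by the data used in the selection and by $h-\sum\xi_i\psi_i$, modulo dilations.

\begin{lemma}\label{lem:gibbs}
Under the Palm measure, the conditional density of finitely many $\xi_i$, given $\CG$ and the others, is proportional to
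\begin{equation}\label{eq:gibbs}
\prod_i\exp\Big(-\frac12\|\psi\|_{\mathrm D}^2\xi_i^2+\frac\gamma2\xi_i\sum_{\text{marks }x}\psi_i(x)\Big)\prod_{G}\chi(\nu_h(G)/\delta),
\end{equation}
where $G$ ranges over the gaps which meet the supports of these bumps.
\end{lemma}
\begin{proof}
Embed the wedge at level $-n$. The grid is independent of $h$ in this embedding. The joint law of $h$ and the positions $x_k$ of the first $n'$ marks on each side is
\[ \p(dh)\prod_k\nu_h(dx_k)\prod_G\delta^{-1}\chi(\nu_h(G)/\delta).\]
Consider finitely many fixed bumps with disjoint supports outside the closed unit half-disk. Under $\p(dh)$, their coefficients are independent centered Gaussians of variance $\|\psi\|_{\mathrm D}^{-2}$, independent of the remainder $h^\perp$ of the field. Moreover, $\nu_h=e^{\gamma\sum\xi_i\psi_i/2}\nu_{h^\perp}$. This gives \eqref{eq:gibbs} when the bumps lie between the outermost of the $x_k$; the law of the further marks is then unaffected by the coefficients. Given the grid, there are only countably many possible bumps, and their selection depends only on data on which we condition. So the formula holds for selected bumps as well. Now let $n,n'\to\infty$. The unit half-disk of the embedding shrinks to the marked point.
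\end{proof}

\subsection{Slips}\label{subsec:slips}

Call a gap \emph{good} if both of its neighbors have at least $1/100$ of its Euclidean length. Call it \emph{active} if it is good, its bit is $1$, and the two nearest gaps on each side have bit $0$. An active gap together with its two neighbors is a \emph{block}. Distinct blocks do not overlap.

\begin{lemma}\label{lem:blocks}
The time interval $[0,n\delta]$ contains a block w.o.p.\ as $n\to\infty$.
\end{lemma}
\begin{proof}
The probability does not depend on $\delta$. By the independence of the bits, it suffices to show that $2k$ given consecutive gaps include a good one w.o.p.\ as $k\to\infty$, and then to take $k\asymp\sqrt n$. If none is good, then there are $k$ consecutive gaps whose Euclidean lengths grow by a factor of more than $100$ at each step, to the right or to the left. By a union bound and symmetry, we may work under the Palm measure and assume that this run starts at $0$ and covers $[0,x]$. Every interval $[v,ev]$ then meets at most two gaps of the run.

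Take $\delta=k^{-1/2}$, embed at level $0$, and let $m_i=\nu_h([e^{-i},e^{1-i}])$ for $i\geq1$. If $x\geq1$, then $m_1\leq4k^{-1/2}$. If $x<1$ and $k\geq16$, then $Z:=\sum_i\min(1,m_i)\geq\nu_h([0,x])\geq k^{1/2}$. It remains to show that $1/m_1$ and $Z$ have moments of all orders.

In strip coordinates, the length of a unit interval for the lateral part of the field has a finite moment of order $1/2$ and finite negative moments of all orders; see \cite[Appendix A]{KMS}. This handles $1/m_1$. Conditionally on $A$, it also gives $\|\min(1,m_i)\|_p\lesssim\exp(\frac{\gamma}{4p}\sup_{[-i,1-i]}A)$. The process $-A_{-u}$ stochastically dominates a three-dimensional Bessel process run at twice the speed. The number of unit time intervals in which the latter visits $[0,y]$ has $L^p$ norm $O(1+y^2)$. Two applications of Minkowski's inequality give $\|Z\|_p<\infty$.
\end{proof}

For each active gap, choose covariantly an interval with endpoints in the grid which contains the gap and is at most $1.001$ times as long. Its bump equals $1$ on the gap and is supported over the interior of the block. Number the blocks consecutively, and let $y_j$ be the time of the right endpoint of block $j$. Decide by a fair coin which blocks are odd, and fix the numbering by $y_{-1}\leq0<y_1$. We define $\CG$ using the surface rooted at time $y_{-1}$. Given $\CG$, the increment $y_j-y_{j-1}$ is a strictly increasing function of $\xi_j$, so $\CG$ and $(y_j)$ determine the decorated wedge.

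\begin{lemma}\label{lem:walk}
There are $\CG$-measurable, smooth, compactly supported probability densities $p_j$ such that the conditional law of $(y_j)$ given $\CG$ is proportional to
\[ \one_{\{y_{-1}\leq0<y_1\}}\,dy_{-1}\prod_jp_j(y_j-y_{j-1})\,d(y_j-y_{j-1}).\]
For each $k\geq1$, all moments of $\delta^k(\log p_j)^{(k)}(y_j-y_{j-1})$ are bounded uniformly in $j$ and $\delta$.
\end{lemma}
\begin{proof}
Condition the Palm measure on the event that time $0$ is the right endpoint of an odd block. This event is measurable with respect to $\CG$ and the coin. By Lemma~\ref{lem:gibbs}, the $\xi_j$ are then conditionally independent. The stationary law is recovered by weighting by $y_1-y_{-1}$ and placing time $0$ uniformly in that interval. This gives the formula. By Lemma~\ref{lem:blocks} the normalized weight has all moments, so it is enough to bound moments under the Palm measure.

Let $\delta l_1,\delta l_2,\delta l_3$ be the lengths of the gaps of block $j$, as functions of $\xi=\xi_j$. On the support of the density we have $l_i\in[1,2]$, each derivative of $l_i$ is bounded, and $(l_1+l_2+l_3)'\geq l_2'\geq\gamma/2$. Thus $p_j$ is smooth, and $\delta^k(\log p_j)^{(k)}$ is bounded by a polynomial in $|\xi|$ and the variables $|(\log\chi)^{(k')}(l_i)|$, $1\leq k'\leq k$. The latter have all moments by our choice of $\chi$.

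To control $\xi$, note that $l_2$ is a multiple of $e^{\gamma\xi/2}$. So, given $\CG$, the variable $\xi$ is confined to an interval of bounded length. Since the derivative of \eqref{eq:gibbs} integrates to zero,
\[ \|\psi\|_{\mathrm D}^2\,\E[\xi\mid\CG]=\E\Big[\gamma+\sum_i(\log\chi)'(l_i)\,l_i'\ \Big|\ \CG\Big].\]
Hence $\xi$ has all moments too.
\end{proof}

Given $\CG$ and the odd times, the even times are therefore independent, with densities
\begin{equation}\label{eq:q}
q_j(y)\propto p_j(y-y_{j-1})\,p_{j+1}(y_{j+1}-y).
\end{equation}
Changing $y_j$ alters the boundary parameterization only on $[y_{j-1},y_{j+1}]$. Let $P_{\mathrm e}$ be the Markov operator which resamples all even times from \eqref{eq:q}. Define $P_{\mathrm o}$ by the same rule for the odd times. By the symmetry between the parities, both preserve the law of the decorated wedge. They commute with $T_s$.

\subsection{Switches}\label{subsec:switches}

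For the lower bound we use a different family of bumps. In every gap, choose covariantly two grid intervals whose bumps have disjoint supports lying over the interior of the gap. By Lemma~\ref{lem:gibbs}, the pairs of coefficients of different gaps are independent given $\CG$ and the lengths of all gaps. Their conditional laws have no atoms. Attach to each gap a second sample from its conditional law, and let the \emph{switch} of the gap exchange the two samples.

Switches commute and do not change the times of the marks. They therefore preserve the stationary law as well as the Palm measure. A switch a.s.\ alters the boundary parameterization, and it does so only within its gap. For a gap $j$ of $X$ or $Y$, let $K_j$ be the corresponding arc of $\eta$. Let $\phi_j$ be the transition map of its switch, in the plane of the cone, normalized at $\infty$. It is not the identity, since otherwise the maps $f,g$, and hence the parameterization, would be unchanged.

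\begin{lemma}\label{lem:nonzero}
Almost surely, $c(\phi_k)\neq0$ for every gap $k$ of $Y$.
\end{lemma}
\begin{proof}
Condition on $Y$ and its switched version $\wt Y$, and embed $X$ at level $0$. Let $D$ be the open disk with diameter $(2,5)$. Take a real-valued $V\in C_c^\infty(D)$ and let $\theta_a$ be the flow of the horizontal vector field $V$.

We first check that the homeomorphisms $\theta_a\circ X$ and $X$ have equivalent laws; compare \cite{BJ,FS}. Condition on the field outside $D$, and map $D\cap\h$ to a strip so that $(2,5)$ goes to $\R$. The boundary values of the field are then Gaussian, with a smooth mean and covariance $-2\log|\tanh((x-y)/2)|$. Their Cameron--Martin space is $W^{1/2,2}(\R)$. A compactly supported diffeomorphism preserves this space. It changes the mean by a smooth compactly supported function, and the covariance by a smooth kernel which decays exponentially together with its derivatives. The Feldman--H\'ajek theorem gives equivalence of the Gaussian laws. The boundary values determine $\nu_h$, and the coordinate change formula holds for smooth diffeomorphisms of the line, since the chaos does not depend on the regularization \cite{BP,JuS}. This proves the claim.

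Let $\mathcal Z$ be the set of $X$ for which $(X,Y)$ and $(X,\wt Y)$ have weldings and $c(\phi_k)=0$. Let $\mathcal Z'$ consist of those $X\in\mathcal Z$ for which $0$ is isolated in $\{a:\theta_a\circ X\in\mathcal Z\}$. Each orbit visits $\mathcal Z'$ at only countably many times. By Fubini's theorem and the equivalence just proved, $\mathcal Z'$ is a null set.

Let $\wt f=\phi_k\circ f$. Let $\mathsf w_a$ be the normalized quasiconformal map which is conformal off $\overline{f(\h)}$ and makes $\mathsf w_a\circ f\circ\theta_a^{-1}$ conformal. For small $a$, its H\"older exponent is close to $1$, so this map and $\mathsf w_a\circ g$ form the welding of $(\theta_a\circ X,Y)$. The first variation formula for the Beltrami equation \cite{AIM} gives
\[ c(\mathsf w_a)=\frac a\pi\int_\h\overline\partial V\,(f')^2\,d^2w+O(a^2).\]
Define $\wt{\mathsf w}_a$ in the same way from $\wt f$. The new transition map is $\wt{\mathsf w}_a\circ\phi_k\circ\mathsf w_a^{-1}$. For $X\in\mathcal Z\setminus\mathcal Z'$, its coefficient vanishes at $a=0$ and along a sequence $a\to0$. Consequently
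\[ \int_\h\overline\partial V\,\big((\wt f')^2-(f')^2\big)\,d^2w=0 .\]
For a.e.\ $X\in\mathcal Z$ this holds for a countable dense set of $V$. The function $((\wt f')^2-(f')^2)\one_\h$, which is integrable on $D$, is then holomorphic in $D$ and so vanishes. Thus $(\phi_k')^2\equiv1$, and $\phi_k$ is the identity. This contradiction shows that $\mathcal Z$ is null.
\end{proof}

\section{Regularity of the earthquake}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:increment}, upper bound}

Fix $M$ and let $\CA=\bigcap_{w\in\CB}\CA_M(w)$. We will show that
\begin{equation}\label{eq:upper}
\E\big[\one_\CA\|\Delta_s^k\Phi(0)\|^2\big]\leq s^{2\min(H,k)+o(1)}\quad\text{as}\quad s\to0,\qquad k=1,2 .
\end{equation}
The upper bound follows, since $\p[\CA]\to1$ as $M\to\infty$. Fix $w\in\CB$; all estimates will be uniform in $w$. In this subsection we multiply $F$ by $\one_\CA$, and $T_s,P_{\mathrm e},P_{\mathrm o}$ act only on $Y$. Decorate $Y$ at scale $\delta$ as in Section~\ref{subsec:slips}. Fix a small $a>0$, and let $T$ be a power of $\delta^{-1}$ so large that the right side of \eqref{eq:far} is at most $\delta^3$.

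\emph{Step 1. Averaging over slips.} By Lemma~\ref{lem:blocks}, the intervals $[y_{j-3},y_{j+3}]$ in any window of polynomial length form a $(\delta,a)$-family w.o.p. Apply the Efron--Stein inequality to the even times, treating all those for which $[y_{j-1},y_{j+1}]$ misses $[-T,T]$ as a single variable. By \eqref{eq:one}, \eqref{eq:far}, and Corollary~\ref{cor:family}, we get $\|F-P_{\mathrm e}F\|_2\lesssim\delta^{H-3a}$. The same holds for $P_{\mathrm o}$. Therefore
\begin{equation}\label{eq:es}
\|F-P_{\mathrm e}P_{\mathrm o}F\|_2\lesssim\delta^{H-3a}.
\end{equation}

\emph{Step 2. Truncation.} Let $n=4\lceil T/\delta\rceil$, and let $J$ be the set of even $j$ with $|j|\leq n$. Given $X$, $\CG$, and times $(x_j)_{j\in J}$, complete the configuration as follows. Sample the odd times with $|j|<n$ by the rule \eqref{eq:q}, and sample the increments beyond $\pm n$ independently from the $p_j$. Let $\Theta(x)$ be the resulting expectation of $F$. With $q_j$ given by the original odd times, define
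\[ G(u)=\int\Theta\big((x_j-u)_{j\in J}\big)\prod_{j\in J}q_j(x_j)\,dx=\int\Theta(x)\prod_{j\in J}q_j(x_j+u)\,dx .\]
The configuration sampled in $G(u)$ has the stationary law. Indeed, it is obtained by resampling the even times, then the outer increments, then the odd times, and finally applying $T_u$. Each of these operations preserves the law, by Lemma~\ref{lem:walk}. For $|u|\leq1$, it can be coupled with the configuration sampled in $(P_{\mathrm e}P_{\mathrm o}F)\circ T_u$ so that they agree on $[-T,T]$. Thus \eqref{eq:one}, \eqref{eq:far}, and \eqref{eq:es} give
\begin{equation}\label{eq:approx}
\|F\circ T_u-G(u)\|_2\lesssim\delta^{H-3a},\qquad|u|\leq1 .
\end{equation}

\emph{Step 3. Smoothness of $G$.} Let $x,x^*$ be independent samples from $\prod q_j$, and write $\E'$ for expectation with the original configuration fixed. Then
\[ G^{(m)}(u)=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\,\E'\Big[\Theta(x-u)\prod_j\frac{q_j^{(\alpha_j)}}{q_j}(x_j)\Big].\]
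Each factor with $\alpha_j\geq1$ has mean zero. We may therefore replace $\Theta$ by $\pm\nabla_E\Theta$, where $E$ is the support of $\alpha$ and coordinate $j$ of the cube chooses between $x_j$ and $x_j^*$.

To evaluate $\Theta$ at all vertices at once, use common outer increments, and generate the odd times as quantiles of common uniform variables. Then $\nabla_E\Theta$ is an average of $\nabla_EF$ over a cube of configurations, each of which has the stationary law. For $|j|<n$, coordinate $j$ affects only the times with indices $j-1,j,j+1$. It thus alters $Y$ only on $I_j=[y_{j-3}-u,y_{j+3}-u]$, where $y_{j\pm3}$ are the original times. We expand the differences in the two coordinates $\pm n$ by the triangle inequality, and apply Proposition~\ref{prop:mixed} to the others. Only polynomially many vertices are involved, so by Corollary~\ref{cor:family},
\[ \sum_{|E|\leq m}|\nabla_EF|\lesssim\delta^{-3am}\quad\text{w.o.p.}\]
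This sum is always $O(n^m)$. By Lemma~\ref{lem:walk} and a union bound, the maximum over $\alpha$ of $\prod_j|q_j^{(\alpha_j)}/q_j|(x_j)$ has $L^4$ norm $O(\delta^{-m-a})$. H\"older's inequality now gives
\begin{equation}\label{eq:smooth}
\|G^{(m)}(u)\|_2\leq C_{m,a}\,\delta^{-m(1+4a)},\qquad|u|\leq1 .
\end{equation}

\emph{Step 4. Conclusion.} Take $\delta=s^{1-5a}$ and $m\geq2/a$. By \eqref{eq:approx} and \eqref{eq:smooth},
\[ \|\Delta_s^mF\|_2\lesssim\delta^{H-3a}+s^m\delta^{-m(1+4a)}\lesssim s^{H-11a}.\]
Let $\mu$ be the spectral measure of the stationary process $F\circ T_s$. The square of the left side is $\int|e^{is\lambda}-1|^{2m}\mu(d\lambda)$. Averaging over $s\in[0,1/L]$ yields $\mu(|\lambda|\geq L)\lesssim L^{-2H+22a}$. As $a$ is arbitrary, it follows that $\int|e^{is\lambda}-1|^{2k}\mu(d\lambda)\leq s^{2\min(H,k)+o(1)}$. Integrating over $w\in\CB$ proves \eqref{eq:upper}. \qed

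\subsection{Proof of Theorem~\ref{thm:increment}, lower bound}

Decorate $X$ at scale $\delta$ and $Y$ at scale $\delta'=\delta/\log\delta^{-1}$, with switches as in Section~\ref{subsec:switches}. We need a base point which the switches do not move. Let $w_0$ be the center of $\CB$, let $x_0,x_1$ be the Euclidean positions of the first marks of $X$ after times $0$ and $1$, and set $w=x_0+w_0(x_1-x_0)$. This choice is affine covariant, and $w\to w_0$ as $\delta\to0$. Write $F(s)=(\im w)^2\CS f_s(w)$.

Fix $M$. A \emph{near pair} consists of a gap $j$ of $X$ and a gap $k$ of $Y$ whose time intervals lie in $[-M,M]$ and are within $10\delta$ of each other. Each gap belongs to $O(\log\delta^{-1})$ near pairs. Let
\begin{equation}\label{eq:r}
r=\delta^{2/(\gamma(Q+\beta))},\qquad\text{so that}\qquad\delta^{2H}=r^{\beta(Q+\beta)}=r^{4-d+\beta^2/2}
\end{equation}
by \eqref{eq:kpz}. In this subsection, \emph{with high probability} means with probability tending to $1$ as $\delta\to0$ and then $M\to\infty$.

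\begin{lemma}\label{lem:pairs}
Fix $\zeta>0$. With high probability there are at least $\delta^{2H+\zeta}r^{-4}$ near pairs with $|\nabla_j\nabla_kF(0)|\geq\delta^\zeta r^2$.
\end{lemma}

\begin{proof}
\emph{Step 1. A rooted measure.} Embed the cone at level $0$. Let $\sigma$ be the image of $e^{-|t|}dt$ under the Minkowski content parameterization of $\eta$, restricted to $\{|z|>3\}$. Let $\mathfrak m$ be the multiplicative chaos of $-\beta h$ with $\E[\mathfrak m\mid\eta]=\sigma$. Since $\beta^2<2d$, (S\ref{S2}) and Kahane's theorem \cite[Section 2]{RV} show that a.s.\ $\mathfrak m$ is non-zero and
\begin{equation}\label{eq:frostman}
\mathfrak m(B(z_0,x))\leq x^{d-\beta^2/2+o(1)}\quad\text{as }x\to0,\quad\text{for $\mathfrak m$-a.e.\ }z_0 .
\end{equation}
Let $\wh\p$ be the probability measure proportional to $\mathfrak m(dz_0)\,d\p$. By Girsanov's theorem and (S\ref{S2}), the $\wh\p$-law of $\eta-z_0$, together with the restriction of $h(z_0+\cdot)$ to the unit disk, is equivalent to the following \emph{model} law. The curve is a two-sided whole-plane $\SLE_\kappa$. The field is an independent whole-plane GFF plus $\beta\log|\cdot|$, with average zero on $\partial B(0,2)$. The decorations are independent in both cases. Almost sure statements and convergence in probability can be transferred between these two laws.

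\emph{Step 2. The gaps next to the root.} Let $j$ and $k$ be the gaps of $X$ and $Y$ which follow those containing $z_0$. The maps $\phi_j,\phi_k$ are determined by the curve, the auxiliary randomness, and the field near these gaps and their bumps. We have $c(\phi_k)\neq0$ a.s.\ by Lemma~\ref{lem:nonzero}. We also have $\phi_j'(z_0)^2\neq1$ a.s. Indeed, for each gap the equation $(\phi_j')^2=1$ has countably many solutions, and $\mathfrak m$ has no atoms.

In the model, let $\varrho(x)$ be the largest radius $e^u<2$ at which $e^{\gamma A_u/2}=x$. Going inward, $A$ is a Brownian motion with drift $-(Q+\beta)$. Hence, in probability,
\[ \varrho(\delta)=r^{1+o(1)},\qquad\varrho(\delta')=r^{1+o(1)},\qquad\varrho(\delta')/\varrho(\delta)\to0 .\]
Fix a large $L$, and rescale $B(0,\varrho(L\delta))$ to $B(0,2)$. By the strong Markov property of $A$ and the scale invariance of the curve and the lateral part, we obtain a copy of the model with $X$ decorated at a scale $c/L$ independent of $\delta$. As $L\to\infty$, the relevant gaps and bumps lie in the unit disk with probability tending to $1$. Moreover, the law of $\varrho(L\delta)/\varrho(\delta)$ does not depend on small $\delta$. The same argument applies to $Y$ and $\delta'$. It follows that the variables
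\[ \frac{\dist(z_0,K_j)}{\varrho(\delta)},\quad\frac{\diam(K_j\cup\{z_0\})}{\varrho(\delta)},\quad|\phi_j'(z_0)^2-1|,\quad\frac{\diam(K_k\cup K_{k-1})}{\varrho(\delta')},\quad\frac{|c(\phi_k)|}{\varrho(\delta')^2}\]
are tight in $(0,\infty)$. Here $K_{k-1}$ is the arc of the gap of $Y$ which contains $z_0$.

\emph{Step 3. The interaction.} Let $\phi_{jk}$ be the normalized transition map for both switches, and write $\phi_{jk}=\wt\phi_k\circ\phi_j=\wt\phi_j\circ\phi_k$. Put $R=\dist(z_0,K_j)$ and $x=\diam(K_k\cup K_{k-1})$, so that $x/R\to0$. The maps $\phi_j$ and $\wt\phi_j$ are conformal in $B(z_0,R/2)$, so their Schwarzians are $O(R^{-2})$ in $B(z_0,R/4)$. The map $\wt\phi_k$ is conformal off $\phi_j(K_k)$. Compute $\CS\phi_{jk}$ in the two ways at distance $t=x^{3/4}R^{1/4}$ from $z_0$. By \eqref{eq:area} and Koebe distortion,
\[ \frac{c(\wt\phi_k)}{\phi_j'(z_0)^2}=c(\phi_k)+O\Big(\frac{x^3}t+\frac{x^2t}R+\frac{t^4}{R^2}\Big)=c(\phi_k)+o(x^2).\]
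Therefore
\[ c_*:=c(\phi_{jk})-c(\phi_j)-c(\phi_k)=c(\phi_k)\big(\phi_j'(z_0)^2-1\big)+o(x^2),\]
and $|c_*|=r^{2+o(1)}$ in probability by Step 2. Another application of \eqref{eq:area} gives
\[ \nabla_j\nabla_kF(0)=-\frac{6(\im w)^2f'(w)^2}{(f(w)-z_0)^4}\,c_*+O(r^{3+o(1)}).\]
The prefactor has a finite non-zero limit. Thus $|\nabla_j\nabla_kF(0)|=r^{2+o(1)}$ in $\wh\p$-probability.

\emph{Step 4. Counting.} By \eqref{eq:frostman} and Step 2, we also have $\mathfrak m(K_{k-1})\leq r^{d-\beta^2/2+o(1)}$ in $\wh\p$-probability. With high probability, the roots in $\eta([-M/2,M/2])$ which satisfy both estimates carry at least half of the mass of $\mathfrak m$. They give rise to at least $r^{-d+\beta^2/2+o(1)}$ different gaps $k$. This proves the lemma, by \eqref{eq:r}.
\end{proof}

We now complete the proof. Fix a small $a>0$, define $\delta$ by $\epsilon=\delta^{1-a}$, and put
\[ \zeta=a/100,\qquad n=\delta^{2H+\zeta}r^{-4},\qquad v=\delta^\zeta r^2,\qquad p=\delta^a .\]
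Then $nv^2=\delta^{2H+3\zeta}$. By \eqref{eq:r}, we may take $a$ so small that $pn\to\infty$. Let $Z$ be either $F(S)-F(0)$ or $F(2S)-2F(S)+F(0)$. Let $\CA$ be the event that $\CA_M(w)$ holds for every setting of the switches of $X$ in $[-M,M]$. It is invariant under switches and independent of $Y$. It holds with high probability, since the bumps shrink to the boundary as $\delta\to0$.

\emph{Step 1. Second order differences.} Consider the switches of $X$ in $[-M,M]$ and of $Y$ in $[-M-1,M+1]$. Given its orbit under these switches, the configuration is a uniform vertex of a cube. Let $\wh F(E)$ be the Fourier--Walsh coefficients of $F(0)$, and set
\[ \Sigma_m=\E\Big[\one_\CA\sum_{|E|=m}|\nabla_EF(0)|^2\Big]=4^m\,\E\Big[\one_\CA\sum_E\binom{|E|}m|\wh F(E)|^2\Big].\]
For every $a'\in(0,1/2)$, the gaps form a $(\delta,a')$-family once $\delta$ is small. So \eqref{eq:one} and Corollary~\ref{cor:family} give $\Sigma_1\leq\delta^{2H+o(1)}$. Proposition~\ref{prop:mixed} and Corollary~\ref{cor:family} give $\Sigma_m\leq\delta^{o(1)}$ for every fixed $m$. Splitting according to whether $|E|\leq\delta^{-b}$, we obtain $\Sigma_2\lesssim\delta^{-b}\Sigma_1+\delta^{b(m-2)}\Sigma_m$. Taking $b$ small and then $m$ large yields
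\begin{equation}\label{eq:second}
\Sigma_2\leq\delta^{2H+o(1)}.
\end{equation}
By stationarity, the same bound holds for $F(s)$, $s\in[0,1]$, and the switches in $[-M,M]$.

\emph{Step 2. The earthquake separates near pairs.} After the shift by $S$, the two gaps of a near pair are at time distance $S+O(\delta)$. A given pair of gaps has this property with probability $O(\delta/\epsilon)$ over $S$. By stationarity and \eqref{eq:second},
\[ \E\Big[\one_\CA\sum_{\text{near pairs}}\big(|\nabla_j\nabla_kF(S)|^2+|\nabla_j\nabla_kF(2S)|^2\big)\Big]\leq\delta^{2H+a+o(1)}=o(nv^2).\]
So with high probability only $o(n)$ near pairs have one of these two differences larger than $v/8$. By Lemma~\ref{lem:pairs}, at least $n/2$ near pairs then satisfy $|\nabla_j\nabla_kZ|\geq v/2$.

\emph{Step 3. Linearization.} Select each near pair independently with probability $p$, and discard those which share a gap with another selected pair. A selected pair is discarded with probability $O(p\log\delta^{-1})$. With high probability at least $pn/4$ of the retained pairs satisfy $|\nabla_j\nabla_kZ|\geq v/2$.

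Condition on $S$, the selection, and the orbit of the configuration under the switches of the retained pairs. The states of these pairs are then independent and uniform on $\{0,1\}^2$. Write
\[ Z=Z_0+\sum_iZ_i+\mathcal R .\]
Here $Z_0$ is constant, $Z_i$ depends only on the state of the $i$th retained pair $(j_i,k_i)$, and $\mathcal R$ collects the Fourier--Walsh terms which involve at least two pairs. By Parseval's identity, the conditional expectation of $|\mathcal R|^2+\sum_i|\nabla_{j_i}\nabla_{k_i}\mathcal R|^2$ is at most a constant times that of $\sum|\nabla_l\nabla_{l'}Z|^2$, where $l,l'$ range over switches in different retained pairs. Two given switches lie in different retained pairs with probability $O(p^2\log^2\delta^{-1})$. Hence \eqref{eq:second} gives
\[ \E\Big[\one_\CA\Big(|\mathcal R|^2+\sum_i|\nabla_{j_i}\nabla_{k_i}\mathcal R|^2\Big)\Big]\leq\delta^{2H+2a+o(1)}=o(pnv^2).\]
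With high probability, therefore, $|\mathcal R|\leq y:=\delta^{H+3a/4}$, and at least $pn/8$ indices satisfy $|\nabla_{j_i}\nabla_{k_i}Z_i|\geq v/4$. The latter event is determined by the data on which we conditioned.

\emph{Step 4. Anti-concentration.} Each such $Z_i$ takes two values at distance at least $v/8$, each with probability at least $1/4$. For half of these indices the separation is of order $v$ in the real part, or for half of them it is in the imaginary part. The Kolmogorov--Rogozin inequality bounds the conditional probability that $|Z_0+\sum Z_i|\leq2y$ by a constant times
\[ \frac{1+y/v}{\sqrt{pn}}=\frac1{\sqrt{pn}}+\delta^{a/4-3\zeta/2}\to0 .\]
So $|Z|\geq y$ with high probability. The variable $Z$ does not depend on $M$, and thus $\p[|Z|\geq\epsilon^{(H+a)/(1-a)}]\to1$. By the mean value property, $|Z|$ is at most a constant times the $L^2(\CB)$ norm of the corresponding difference of $\Phi$, once $w$ is close to $w_0$. Letting $a\to0$ completes the proof. \qed

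\subsection{Proof of Theorem~\ref{thm:paths}}

It suffices to consider intervals with rational endpoints. By \eqref{eq:upper} and stationarity, for $\sigma<H$ we have
\[ \E\Big[\one_\CA\int_0^1s^{-1-2\sigma}\int_I\|\Delta_s^2\Phi(u)\|^2\,du\,ds\Big]<\infty .\]
As $\sigma<2$, this shows that $\Phi\in W^{\sigma,2}(I)$ a.s.\ on $\CA$, and we let $M\to\infty$. Assertions (i) and (ii) follow by Sobolev embedding.

Fix $\zeta>0$. By Theorem~\ref{thm:increment} and stationarity, the proportion of $(u,s)\in I\times[0,\epsilon]$ with $\|\Delta_s^2\Phi(u)\|\geq\epsilon^{H+\zeta}$ tends to $1$ in probability. It therefore does so a.s.\ along a subsequence. On the other hand, membership in $W^{\sigma,1}$ with $\sigma<2$ implies $\int\|\Delta_s^2\Phi(u)\|du=O(s^\sigma)$ on compact subintervals. This rules out $\sigma>H$. Bounded variation implies the same estimate with $\sigma=1$, which is impossible when $H<1$. Finally, differentiability at $u$ implies $\|\Delta_s^2\Phi(u)\|=o(s)$. When $H<1$ this has probability zero for each $u$, by Theorem~\ref{thm:increment}. Fubini's theorem completes the proof of (iii). \qed

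\appendix

\section{Estimates for $\SLE$ with the quantum parameterization}\label{app}

In this appendix, $\eta$ is a two-sided whole-plane $\SLE_\kappa$ on an independent weight-$4$ cone, parameterized by quantum length. The proof of the first lemma follows the scheme used for Minkowski content in \cite[Section 3.2]{Zhan}.

\begin{lemma}\label{lem:size}
Embed the cone at level $0$ and fix $a>0$. Then $\eta([-\epsilon,\epsilon])\subseteq B(0,\epsilon^{-a})$ w.o.p.\ as $\epsilon\to0$.
\end{lemma}
\begin{proof}
Consider one arm, with whole-plane Loewner maps $\mathsf g_t$. Let $t_j=jL$ for $1\leq j\leq n$, where $L\geq t_0+3$ is fixed. By Koebe distortion, the domains $U_j=\mathsf g_{t_j}^{-1}(\{2<|z|<5\})$ are disjoint and lie in $\{1<|z|<8e^{nL}\}$. Given the curve, write $h=h_j+\mathfrak h_j$ in $U_j$, where the $h_j$ are independent zero-boundary GFFs and $\mathfrak h_j$ is harmonic.

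Map the part of the arm between capacity times $t_j$ and $t_j+2$ by $\mathsf g_{t_j}$. Let $\Lambda_j$ be the quantum length of the image in $\{3<|z|<4\}$ for the field $h_j\circ\mathsf g_{t_j}^{-1}$. It is a.s.\ positive, and its law does not depend on $j$. By the density bound in (S\ref{S1}),
\[ \p[\Lambda_j<\theta\mid\Lambda_1,\dots,\Lambda_{j-1}]\leq p(\theta),\qquad\text{where}\quad p(\theta)\to0\text{ as }\theta\to0 .\]
The true length of this part of the arm is at least $\Lambda_je^{\gamma m_j/2}$, where $m_j$ is the infimum over $\{3<|z|<4\}$ of $\mathfrak h_j\circ\mathsf g_{t_j}^{-1}+Q\log|(\mathsf g_{t_j}^{-1})'|$. Given the curve, this Gaussian harmonic function has mean at least $-C$ and variance $O(n)$ on a slightly larger annulus. By the mean value property, $\p[m_j<-x]\lesssim e^{-cx^2/n}$. Hence the probability that the arm has length less than $\epsilon$ up to capacity time $t_n+2$ is, for small $\epsilon$, at most
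\[ p(\theta)^n+Cn\exp(-c(\log\epsilon)^2/n).\]
Take $n=\lfloor a'\log\epsilon^{-1}\rfloor$ with $a'<a/(2L)$. Choosing first $a'$ and then $\theta$ small makes this smaller than any prescribed power of $\epsilon$.
\end{proof}

\begin{lemma}\label{lem:crude}
There are $c,C>0$ such that, with probability $1-O(L^{-c})$,
\[ \diam\eta([-L,L])\leq L^C\diam\eta([0,1])\quad\text{and}\quad\inf_{|t|\geq L}|\eta(t)|\geq L^c\diam\eta([-1,1]).\]
\end{lemma}
\begin{proof}
Embed at level $0$, and call an event likely if its probability is $1-O(L^{-c})$ for some $c>0$. Since $A$ has positive drift, the embedding at level $(2/\gamma)\log x$ differs from ours by a dilation in $[x^c,x^C]$, off an event of probability $O(x^{-c})$. The dilation to the circle-average embedding has a polynomial tail. By scaling, Lemma~\ref{lem:size} shows that $\eta([-L,L])\subseteq B(0,L^C)$ is likely. Applying this with a small power of $L$, so is $\eta([-1,1])\subseteq B(0,L^a)$ for each $a>0$.

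By \cite[Proposition 4.1]{KMS}, in the circle-average embedding an arm leaves $B(0,x)$ before time $1$ with probability $1-O(x^c)$, and the time it needs to leave $B(0,1)$ has a polynomial tail. The first statement shows that $\diam\eta([0,1])\geq1/L$ is likely. The second shows, after scaling, that both arms are likely to leave $B(0,L^{c'})$ before time $L$, for some $c'>0$. By (S\ref{S3}) they are then likely to stay outside $B(0,L^{c'/2})$. Take $a=c'/4$.
\end{proof}

\begin{lemma}\label{lem:packing}
Fix $a>0$. The packing constant of the intervals $[i,i+2]$, for integers $|i|\leq n$, is at most $n^{3a}$ w.o.p.\ as $n\to\infty$.
\end{lemma}
\begin{proof}
Fix $q>0$; we will bound the failure probability by $O(n^{-q})$. By stationarity we may translate the intervals by an integer $n'$ which is a large power of $n$. Let $K$ be the union of the corresponding arcs. Rescale so that $\diam\eta([-1,0])=1$. This normalization depends only on the field and the negative arm, so conditionally on these the positive arm is still a chordal $\SLE_\kappa$.

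We apply Lemma~\ref{lem:crude}, with stationarity and scaling. For suitable $n'$ and $C$, the following hold off an event of probability $O(n^{-q})$. The distance from $K$ to the negative arm is at least $10\diam K$, we have $K\subseteq B(0,n^C)$, and each of our arcs has diameter at least $n^{-C}$.

Take a union bound in (S\ref{S4}) over dyadic radii $x\in[n^{-C}/2,2n^C]$ and centers $z\in B(0,2n^C)$ in a grid of mesh $n^{-a}x$, with $B(z,x/4)$ disjoint from the negative arm. For a large constant $k$, none of the annuli $B(z,x/4)\setminus B(z,n^{-a}x)$ is crossed $k$ times, off an event of probability $O(n^{-q})$. It follows that a disk of radius $R\geq x$ meets $O(n^{2a}R^2/x^2)$ of our arcs with diameter in $[x,2x]$.

Now fix any point $z$. The arcs with $e(\cdot,z)\leq1/n$ contribute $O(1)$ to the sum which defines $\Gamma$. Group the others according to the dyadic scale $x$ of their diameter and the dyadic scale $R$ of the larger of $x$ and their distance to $z$. There are $O(\log^2n)$ groups, and each contributes $O(n^{2a})$.
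\end{proof}

\end{document}
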